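# A short proof of the Haslegrave–Jordan theorem on preferential attachment with choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In preferential attachment with choice, each new vertex samples $r$ vertices with probability proportional to degree and joins the one with the $s$th highest degree. Haslegrave and Jordan determined when the limiting degree-weighted distribution loses mass, estimated the threshold $r(s)$ for this, and described the tail when no mass is lost. We prove their full theorem in about a page, using two telescoping identities and Chebyshev's inequality. The same argument sharpens the threshold estimate to $r(s)=2s+\sqrt{2s\log s}+o(\sqrt s)$. We also give a short proof that the random tree converges to this limiting distribution, with an exponential error bound.

## 1. Introduction

Fix integers $r\ge s\ge1$. At time $1$ the tree is a single edge. At each step, sample $r$ vertices independently, each with probability proportional to its degree. Attach a new leaf to the vertex with the $s$th highest degree in the sample, breaking ties at random. Let $F_m(k)$ be the total degree, at time $m$, of the vertices of degree at most $k$.

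Put $B(p)=\mathbb P(\mathrm{Bin}(r,p)>r-s)$. Let $p_0=0$, and for $k\ge1$ let $p_k$ be the unique solution in $(0,1)$ of

$$(k+1)B(p_{k-1})-kB(p_k)-2p_k+1=0. \tag{1}$$

Existence and uniqueness are proved below, as is the fact that $F_m(k)/2m\to p_k$ almost surely. The main theorem of [HJ] (Theorem 4 there) is the following.

**Theorem 1 (Haslegrave and Jordan).**

**(a)** The sequence $p_k$ increases to $p_*\le1$, the smallest positive root of $B(p)-2p+1=0$.

**(b)** If $s\ge2$ and $p_*=1$, then $-\log(1-p_k)=\Omega(s^k)$.

**(c)** If $s=1$ and $r>1$, then $p_*=1$ if and only if $r=2$. In that case $1-p_k=(2+o(1))/\log k$.

**(d)** There is a function $r(s)$ such that $p_*=1$ if and only if $r<r(s)$. As $s\to\infty$, we have $r(s)=2s+o(s)$ and $(r(s)-2s)/\sqrt s\to+\infty$.

### Previous work

Malyshkin and Paquette proved convergence and doubly exponential decay for min-choice [MP1], and found the growth of the maximum degree for max-choice [MP2]. Krapivsky and Redner [KR] predicted non-rigorously the logarithmic correction in (c) and a doubly exponential tail for all $s\ge2$. Part (d) shows that the second prediction fails for large $r$. Later papers, such as [M] and [HJY], study variants of the model by stochastic approximation. I know of no proof of Theorem 1 other than the one in Sections 4–6 of [HJ].

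### What is new

The main contribution is the proof in Section 2. It uses no result about preferential attachment and no numerical computation. Its only probabilistic tools are Chebyshev's inequality, the weak law of large numbers and the central limit theorem for a fair coin. The three laborious parts of the original proof are replaced as follows.

| Claim | Proof in [HJ] | Proof here |
|---|---|---|
| Doubly exponential tail | A convexity argument, an expansion of the iterated recursion, and a separate proof that $1-p_k=O(k^{-2})$ (Lemmas 9–11) | One telescoping sum, then $u_k\le u_{k-1}^s$ |
| Tail $2/\log k$ | Three barrier computations, a proof that a limit exists, and a further argument to identify it (Theorem 12, Lemma 13) | One telescoping sum |
| Lower bound on $r(s)$ | Separate estimates on three intervals (Theorem 8) | Chebyshev's inequality at the root |

Several ideas are retained from earlier work. Tail variables are used in [MP1]. The use of the harmonic series in (a), inequality (5), the upper bound on $r(s)$, and the normal approximation at the point $1/2$ all appear in [HJ].

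Sections 3 and 4 are not needed for Theorem 1. Section 3 sharpens (b) and (d), and Section 4 reproves the convergence theorem of [HJ] in a stronger form.

## 2. Proof of Theorem 1

Put

$$G(x)=\mathbb P(\mathrm{Bin}(r,x)\ge s)=1-B(1-x),\qquad q_k=1-p_k,\qquad g_k=G(q_k).$$

The function $G$ is the distribution function of the $s$th smallest of $r$ independent uniform variables on $[0,1]$. So it is continuous and strictly increasing, with $G(0)=0$ and $G(1)=1$. We have $q_0=g_0=1$, and (1) becomes

$$2q_k+kg_k=(k+1)g_{k-1}. \tag{2}$$

We use two rearrangements of (2), whose right-hand sides telescope:

$$\frac{2q_k-g_k}{k+1}=g_{k-1}-g_k, \tag{3}$$

$$2(q_k-g_k)=(k+1)g_{k-1}-(k+2)g_k. \tag{4}$$

Finally, $q_*=1-p_*$ is the largest root of $G(x)=2x$ in $[0,1]$; note that $0$ is always a root. Since $G\le1$, we have $q_*\le\frac12$, and $G(x)<2x$ on $(q_*,1]$.

### (a) The limit

Suppose $q_{k-1}>q_*$, as is true for $k=1$. The strictly increasing function $2x+kG(x)$ is less than $(k+1)g_{k-1}$ at $x=q_*$, and greater than it at $x=q_{k-1}$. So (2) has a unique solution $q_k$, and $q_*<q_k<q_{k-1}$.

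Hence $q_k$ decreases to some $q\ge q_*$. By (3),

$$\sum_{k\ge1}\frac{2q_k-g_k}{k+1}\le1.$$

The numerators are positive and tend to $2q-G(q)$. The harmonic series diverges, so this limit is $0$, and $q=q_*$. ∎

### (b) The doubly exponential tail

Let $s\ge2$ and $q_*=0$, and put $b=\binom rs$. The union bound gives $G(x)\le bx^s$, so $g_k=o(q_k)$. Summing (4) gives $\sum_{k=1}^n(q_k-g_k)\le1$ for every $n$. Therefore $\sum q_k<\infty$.

Put $u_k=b(k+2)q_k$. Since $\sum q_k$ converges and the harmonic series does not, $u_K<1$ for some $K$. Dropping the term $kg_k$ from (2) gives

$$2q_k\le b(k+1)q_{k-1}^s, \tag{5}$$

and so

$$u_k\le b^2(k+1)^2q_{k-1}^s\le u_{k-1}^s. \tag{6}$$

Thus $q_k\le u_k\le u_K^{\,s^{k-K}}$ for all $k\ge K$, which gives $-\log q_k=\Omega(s^k)$. ∎

### (c) The case $s=1$

Here $G(x)=1-(1-x)^r$. If $r\ge3$, then $G'(0)>2$, so $G(x)>2x$ for small $x>0$, and $q_*>0$.

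If $r=2$, then $2x-G(x)=x^2$. So $q_*=0$, and (3) reads $g_{k-1}-g_k=q_k^2/(k+1)$. Since $q_k\to0$, both $g_k$ and $g_{k-1}$ are asymptotic to $2q_k$. Therefore

$$\frac1{g_k}-\frac1{g_{k-1}}=\frac{q_k^2}{(k+1)g_kg_{k-1}}\sim\frac1{4k}.$$

Summing gives $1/g_k\sim\frac14\log k$, so $q_k\sim g_k/2\sim2/\log k$. ∎

### (d) The threshold

We have $q_*>0$ if and only if $G(x)\ge2x$ for some $x\in(0,1]$. For fixed $s$ and $x\in(0,1]$, the value $G(x)$ is nondecreasing in $r$ and tends to $1$. So the condition holds exactly when $r$ is at least some finite value $r(s)\ge s$.

Fix $c>2$ and $x\in(1/c,1/2)$. If $r=\lceil cs\rceil$ and $s\to\infty$, the weak law of large numbers gives $G(x)\to1>2x$. Hence

$$\limsup_{s\to\infty} r(s)/s\le2. \tag{7}$$

Now take $r=r(s)$, so that $0<q_*\le\frac12$. If $rq_*<s$, Chebyshev's inequality gives

$$2q_*=G(q_*)\le\frac{rq_*}{(s-rq_*)^2}.$$

Cancelling $q_*$ gives $rq_*\ge s-\sqrt{r/2}$, which is also true if $rq_*\ge s$. Since $G(\frac12)\ge G(q_*)=2q_*$, we obtain

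$$\mathbb P\big(\mathrm{Bin}(r,\tfrac12)<s\big)\le1-2q_*\le\frac{r-2s}{r}+\sqrt{\frac2r}. \tag{8}$$

By (7), this probability tends to $0$ as $s\to\infty$. The central limit theorem then forces $(r-2s)/\sqrt r\to+\infty$. As $r\ge s$, it follows that $(r(s)-2s)/\sqrt s\to+\infty$. Together with (7), this also gives $r(s)=2s+o(s)$. ∎

This completes the proof of Theorem 1.

## 3. Sharper asymptotics

Inequalities (6) and (8) give more than Theorem 1 asks for. The form of the asymptotics in (i) was predicted in [KR]. To my knowledge, (ii) is new.

**Theorem 2.**

**(i)** If $s\ge2$ and $p_*=1$, then $-\log(1-p_k)\sim\gamma s^k$ for some constant $\gamma=\gamma(r,s)\in(0,\log2]$.

**(ii)** As $s\to\infty$, $\;r(s)=2s+\sqrt{2s\log s}+o(\sqrt s)$.

*Proof of (i).* Using $g_k\le2q_k$ in (2) gives $2q_k\ge g_{k-1}\ge q_{k-1}^s$. Since $s\ge2$, this implies $q_k/2\ge(q_{k-1}/2)^s$, and so $u_k\ge q_k/2\ge2^{-s^k}$.

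The sequence $-s^{-k}\log u_k$ is therefore at most $\log2$. It is nondecreasing by (6) and positive at $k=K$, so it converges to some $\gamma\in(0,\log2]$. The claim follows because $\log u_k-\log q_k=O(\log k)$. ∎

For (ii) we use two classical estimates, in which $\Phi$ is the standard normal distribution function.

- **Berry–Esseen theorem** [F, §XVI.5]. Uniformly in real $z$,
$$\mathbb P\big(\mathrm{Bin}(r,\tfrac12)<\tfrac12(r-z\sqrt r)\big)=\Phi(-z)+O(r^{-1/2}).$$
- **Hoeffding's inequality** [H]. For $t\ge0$,
$$\mathbb P\big(\mathrm{Bin}(r,x)\le rx-t\big)\le e^{-2t^2/r}.$$

*Proof of (ii).* Fix $\varepsilon\in(0,1)$, let $s$ be large, and write $z=(r-2s)/\sqrt r$.

First take $r=r(s)$. By (8) and the Berry–Esseen theorem,

$$\sqrt r\,\Phi(-z)\le z+O(1).$$

Suppose $z\le y$, where $y=\sqrt{\log r}-\varepsilon$. Then $\sqrt r\,\Phi(-y)=O(\sqrt{\log r})$. But $\Phi(-y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$, so $\sqrt r\,\Phi(-y)$ has order $e^{\varepsilon\sqrt{\log r}}/\sqrt{\log r}$. This is a contradiction for large $s$. Hence $z>\sqrt{\log r}-\varepsilon$.

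Next take $r=r(s)-1$ and $x=\frac12(1-\varepsilon/\sqrt r)$. For large $s$, Theorem 1(d) gives $r\ge s$ and $z>\varepsilon$. We have $G(x)<2x$ and $rx-s=\frac12(z-\varepsilon)\sqrt r$, so Hoeffding's inequality gives

$$\frac{\varepsilon}{\sqrt r}=1-2x<1-G(x)\le e^{-(z-\varepsilon)^2/2}.$$

Hence $z<\varepsilon+\sqrt{\log r+2\log(1/\varepsilon)}=\sqrt{\log r}+\varepsilon+o(1)$.

Since $\varepsilon$ is arbitrary, the two bounds show that

$$r(s)-2s=\sqrt{r(s)\log r(s)}+o(\sqrt s).$$

In particular, $r(s)=2s+O(\sqrt{s\log s})$. Substituting this into the right-hand side proves (ii). ∎

## 4. Convergence of the random tree

Theorem 3 of [HJ] links the sequence $p_k$ to the tree. For fixed $k$ and $\varepsilon>0$, it bounds the probability in (10) below by $O(e^{-m^\alpha})$, for each $\alpha<1$. As in [MP1] and [HJ], we use induction on the degree and the restoring drift. A single pathwise estimate, starting from the last change of sign, replaces their couplings and successive crossing times.

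**Theorem 3.** Let $C_0=0$ and $C_k=(k+1)(3+rC_{k-1})$. For all integers $k,n\ge1$ and all real $A\ge1$,

$$\mathbb P\big(|F_n(k)-2np_k|>C_kA\sqrt n\big)\le2kn\,e^{-A^2/2}. \tag{9}$$

Consequently, for each $k\ge0$ and $\varepsilon>0$ there is $c>0$ such that

$$\mathbb P\big(|F_n(k)/2n-p_k|\ge\varepsilon\text{ for some }n\ge m\big)=O(e^{-cm}). \tag{10}$$

We use the Azuma–Hoeffding inequality [A, H]: a sum of at most $m$ martingale differences, each bounded by $L$ in absolute value, exceeds $LA\sqrt m$ in absolute value with probability at most $2e^{-A^2/2}$.

*Proof.* Let $X_m^j=1-F_m(j)/2m$ be the probability that one sampled vertex at time $m$ has degree greater than $j$. Put

$$Z_m^j=2m(X_m^j-q_j)=2mp_j-F_m(j),$$

so that $Z_m^0=0$. Let $D_m$ be the degree, at time $m$, of the vertex that receives the next leaf. Given the history $\mathcal F_m$, the event $D_m>j$ has probability $G(X_m^j)$.

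For $j\ge1$, the total degree of the vertices of degree greater than $j$ rises by $j+1$ if $D_m=j$, rises by $1$ if $D_m>j$, and is otherwise unchanged. Thus

$$Z_{m+1}^j-Z_m^j=(j+1)\mathbf 1_{\{D_m>j-1\}}-j\mathbf 1_{\{D_m>j\}}-2q_j.$$

These increments, and also $Z_1^j=-2q_j$, are at most $j+1$ in absolute value. By (2),

$$\mathbb E\big(Z_{m+1}^j-Z_m^j\mid\mathcal F_m\big)=(j+1)\big(G(X_m^{j-1})-g_{j-1}\big)-j\big(G(X_m^j)-g_j\big). \tag{11}$$

The function $G$ is $r$-Lipschitz, since an order statistic can lie in an interval only if one of the $r$ uniform variables does. So the first term on the right of (11) is at most $(j+1)r|Z_m^{j-1}|/2m$ in absolute value. The second term, $-j(G(X_m^j)-g_j)$, has the sign opposite to that of $Z_m^j$.

Let $M^j$ be the martingale with $M_1^j=0$ whose increments are those of $Z^j$ minus their conditional means. The increments of $Z^j$ lie in an interval of length $j+1$, so those of $M^j$ are bounded by $j+1$. By the Azuma–Hoeffding inequality and a union bound, with probability at least $1-2kne^{-A^2/2}$,

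$$|M_m^j|\le(j+1)A\sqrt m\qquad\text{for all }1\le j\le k\text{ and }1\le m\le n.$$

On this event, we show by induction on $j\le k$ that $|Z_m^j|\le C_jA\sqrt m$ for all $m\le n$. The case $j=0$ is trivial.

Let $j\ge1$ and $Z_m^j\ne0$. Take the least $t\ge1$ such that $Z_t^j,\dots,Z_m^j$ are all nonzero and of the same sign. Then $|Z_t^j|\le j+1$, because either $t=1$ or the process has just left or crossed zero. From time $t$ to time $m$, the second term of (11) points towards zero, so it can be discarded:

$$
\begin{aligned}
|Z_m^j|&\le|Z_t^j|+|M_m^j-M_t^j|+(j+1)r\sum_{i=t}^{m-1}\frac{C_{j-1}A}{2\sqrt i}\\
&\le(j+1)(3+rC_{j-1})A\sqrt m=C_jA\sqrt m.
\end{aligned}
$$

This completes the induction and proves (9).

Statement (10) is trivial for $k=0$. For $k\ge1$, take $A=\varepsilon\sqrt n/C_k$ in (9), which is allowed for large $n$, and sum over $n\ge m$. ∎

## References

[A] K. Azuma, Weighted sums of certain dependent random variables, *Tôhoku Math. J.* 19 (1967), 357–367.

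[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[H] W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[HJ] J. Haslegrave and J. Jordan, Preferential attachment with choice, *Random Structures & Algorithms* 48 (2016), 751–766. Statement numbers refer to arXiv:1407.8421.

[HJY] J. Haslegrave, J. Jordan and M. Yarrow, Condensation in preferential attachment models with location-based choice, *Random Structures & Algorithms* 56 (2020), 775–795; arXiv:1806.10959.

[KR] P. L. Krapivsky and S. Redner, Choice-driven phase transition in complex networks, arXiv:1312.7803.

[M] Y. Malyshkin, Preferential attachment combined with the random number of choices, arXiv:1612.02229.

[MP1] Y. Malyshkin and E. Paquette, The power of choice over preferential attachment, *ALEA Lat. Am. J. Probab. Math. Stat.* 12 (2015), 903–915; arXiv:1311.1091.

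[MP2] Y. Malyshkin and E. Paquette, The power of choice combined with preferential attachment, *Electron. Commun. Probab.* 19 (2014), no. 44, 1–13; arXiv:1403.4301.
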